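\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\X}{\mathsf X}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathbf Q}
\newcommand{\hh}{\hat h}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Assumption-free validity of single-run standard errors\\ in particle filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

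\begin{document}
\maketitle

\begin{abstract}
This paper asks when a standard error computed from a single run of a particle filter can be trusted. The genealogical variance estimator of Chan and Lai and its fixed-lag version, due to Olsson and Douc, are justified by limit theorems which do not tell whether a given number of particles is enough for a given model. We show that the run itself can tell. We define a test, computed from the genealogy, which checks that no family of particles dominates either the weights or the variance estimate. For every Feynman--Kac model, objective function, time, lag and sample size, the probability that a run passes the test at tolerance $\varepsilon$ while its nominal $1-\alpha$ interval misses the centre of the estimator's distribution is at most $\alpha+C\varepsilon^{1/40}$. The constant $C$ is universal, and no boundedness, moment or mixing condition is imposed. With a lag, the distribution is the conditional one given the history before the lag window. When the test is passed with high probability, the intervals are valid for the true expectation if and only if the corresponding median bias is small. For strongly mixing models the test is passed for windows as long as the number of particles, up to logarithmic factors.
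\end{abstract}

\section{Introduction}

\emph{Sequential Monte Carlo} (SMC) \emph{methods}, or \emph{particle filters} \cite{GSS,DM}, approximate a flow of distributions by a population of $N$ particles that is repeatedly weighted, resampled and moved. Their error satisfies a central limit theorem \cite{DG,Chopin} and a Berry--Esseen bound \cite{DT}, but the variance in these results is intractable. The direct way to attach a standard error to an estimate is therefore to repeat the whole computation many times.

Chan and Lai \cite{CL} discovered that one run suffices in the limit $N\to\infty$. They group the particles into families according to their time-zero ancestors and treat the families as if they were independent. Lee and Whiteley \cite{LW} obtained unbiased versions for unnormalised quantities. Since all families but one eventually die out \cite{JMR}, Olsson and Douc \cite{OD} proposed grouping by the ancestors a fixed number of generations back. They proved that the resulting asymptotic bias decays geometrically in this lag. The approach has since been extended to adaptive samplers \cite{DuG}, adaptive lags \cite{MO}, backward sampling \cite{JLP} and general second-order averages \cite{CHR}.

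These guarantees either fix the model and let $N$ tend to infinity, or involve constants that depend on the model. A user has one model and one value of $N$. The model may be high-dimensional, have heavy-tailed weights or forget its past slowly, and then the sample size at which the limit theory takes over is no better known than the variance. What the user needs to know is whether the standard error of \emph{the run at hand} can replace replication.

There is a familiar informal answer: distrust the run if a few families dominate it. Family sizes are used in this way in population annealing \cite{WMK}, and the largest normalised weight is studied in \cite{CD} as a diagnostic for importance sampling. For a centred i.i.d.\ sample the answer is a theorem, since Student's statistic is asymptotically standard normal exactly when the largest square is negligible in the sum of squares \cite{GGM,OB}. The families of a particle filter, however, compete for the same $N$ places in every generation, and we know of no corresponding result for them.

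Our main result, Theorem~\ref{thm:main}, supplies one. We define an event $\T(\varepsilon)$ which can be read off from the run and which says that no family dominates. For every model there is then a non-random number $\theta$ such that the particle estimate $\hh$ and the Chan--Lai estimate $V$ of its variance satisfy
\[
 \Prob\big(\T(\varepsilon),\ |\hh-\theta|>x\sqrt V\,\big)\le 2(1-\Phi(x))+C\varepsilon^{1/40},\qquad x>0,
\]
where $\Phi$ is the standard normal distribution function and $C$ is universal. We do not assume that the test is usually passed. The bound says that, whatever the model, a run seldom both passes and misleads. It holds also for the fixed-lag estimator, at every time, conditionally on the history before the window. In particular, one run predicts its own distance from a rerun (Corollary~\ref{cor:twin}).

The number $\theta$ is the centre around which the algorithm fluctuates. No result of this generality can identify it with the true expectation, since a run carries no information about states it never visits (Example~\ref{ex:unseen}). Corollary~\ref{cor:target} shows that this is the only obstruction: if the test is passed with high probability, the intervals are valid for the true value precisely when the median bias is small.

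The proof compares each family with a branching process having Poisson offspring and deterministic normalisation. Such processes are classical and underlie, for instance, the algorithm of \cite{CMN}; martingale decompositions along the genealogy appear in \cite{CL,CHR}. The usual SMC martingales are built from expected future contributions. These are of no use here, since they may be infinite or determined by paths that the algorithm never produces. We work instead with Laplace and characteristic exponents, which always exist. The main difficulty is that the true normalisation is random and its effect could accumulate over the generations. We control it by monotonicity for Laplace exponents and by a convex potential for characteristic exponents. A counting argument on the genealogical tree disposes of the states at which the second comparison fails.

Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:test} introduces the test. The results are stated in Section~\ref{sec:results} and illustrated in Section~\ref{sec:examples}. Section~\ref{sec:conclusion} concludes, and all proofs are in Appendix~\ref{sec:proofs}.

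\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

We write $\mu\varphi$ for the integral of $\varphi$ with respect to a measure $\mu$, and $\mathbf K\varphi(x)=\int\varphi(y)\,\mathbf K(x,dy)$ for a kernel $\mathbf K$. All functions are measurable. The number of particles is $N\ge3$, and $L=\log N$. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ are universal and may change from line to line.

\subsection{Feynman--Kac models}

A model consists of measurable spaces $\X_0,\dots,\X_n$, a probability measure $\chi$ on $\X_0$, Markov kernels $\mathbf M_m$ from $\X_m$ to $\X_{m+1}$, and potentials $g_m:\X_m\to[0,\infty)$. Let $h:\X_n\to\mathbb R$ be an objective function. If $(\xi_m)$ is the Markov chain with initial law $\chi$ and these kernels, the quantities of interest are
\[
 Z_m=\E\prod_{k<m}g_k(\xi_k),\qquad
 \bar\eta_nh=\frac1{Z_{n+1}}\,\E\Big[h(\xi_n)\prod_{k\le n}g_k(\xi_k)\Big].
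\]
Our main theorem does not require them to exist. In a state-space model, $g_m$ is the likelihood of the $m$th observation and $\bar\eta_n$ is the filter distribution. Taking $g_n\equiv1$ gives the predictor. The observation record is arbitrary. Filters with other proposals, random weights or Rao--Blackwellisation are included by enlarging the state.

\subsection{Sequential Monte Carlo methods}

Draw $\xi_0^1,\dots,\xi_0^N$ independently from $\chi$. Let $\F_m$ be the $\sigma$-field generated by the run up to generation $m$, with $\F_{-1}$ trivial, and put
\[
 \Omega_m=\sum_{j=1}^Ng_m(\xi_m^j),\qquad W_m^j=g_m(\xi_m^j)/\Omega_m .
\]
Given $\F_m$, independently for each $j$, draw a parent index $I_{m+1}^j$ from the weights $(W_m^i)_{i=1}^N$, and then draw $\xi_{m+1}^j$ from $\mathbf M_m(\xi_m^{I_{m+1}^j},\cdot)$. The estimates of $\bar\eta_nh$ and $Z_m$ are
\[
 \hh=\sum_{j=1}^NW_n^jh(\xi_n^j),\qquad Z_m^N=\prod_{k<m}\frac{\Omega_k}N .
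\]
If some $\Omega_m$ vanishes, the run stops. It then fails all the conditions below, and its remaining outputs are set to zero.

\section{A test for genealogical variance estimators}\label{sec:test}

\subsection{The estimators of \cite{CL} and \cite{OD}}

For $m\le k$, let $E_{m,k}^j$ be the index of the time-$m$ ancestor of $\xi_k^j$, called an Enoch index in \cite{OD}. The \emph{family} $(m,i)$ consists of the particle $\xi_m^i$ and its descendants. Its \emph{share} at time $k$ and its \emph{residual} are
\[
 p_{m,k}^i=\sum_{j:\,E_{m,k}^j=i}W_k^j,\qquad
 Y_m^i=\sum_{j:\,E_{m,n}^j=i}W_n^j\{h(\xi_n^j)-\hh\}.
\]
For $0\le\ell\le n$, define
\[
 V_\ell=\sum_{i=1}^N(Y_\ell^i)^2 .
\]
Then $NV_0$ is the Chan--Lai estimator of the asymptotic variance. The Olsson--Douc estimator with lag $\lambda$ is $NV_\ell$ with $\ell=(n-\lambda)\vee0$. In both cases the reported standard error is $\sqrt{V_\ell}$.

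\subsection{The test}

\begin{definition}
Let $\varepsilon\in(0,1)$ and $q=\varepsilon/L^5$. A run \emph{passes the test} if
\begin{enumerate}
\item[(T1)] $n-\ell+1\le qN$;
\item[(T2)] $p_{\ell,k}^i\le q$ for all $i$ and all $\ell\le k\le n$;
\item[(T3)] $V_\ell>0$, and $|Y_m^i|\le\varepsilon\sqrt{V_\ell}$ for all $i$ and all $\ell\le m\le n$.
\end{enumerate}
We denote this event by $\T_\ell(\varepsilon)$.
\end{definition}

Only the weights and parent indices in the window and the values $h(\xi_n^j)$ are needed. A forward pass gives the shares and a backward pass gives the residuals. The cost in time and memory is $O((n-\ell+1)N)$, of the same order as that of the estimator in \cite{OD}.

\section{Theoretical results}\label{sec:results}

\subsection{Main result}

Let $\Prob_\ell$ be the law of the run from generation $\ell$ onwards, given a realisation of the earlier generations. In particular, $\Prob_0=\Prob$.

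\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. Fix any model, any $h$, any $N\ge3$, $0\le\ell\le n$ and $\varepsilon\in(0,1)$, and any realisation of the generations before $\ell$. Then there are numbers $\theta\in\mathbb R$ and $\varsigma>0$ such that
\begin{equation}\label{eq:scale}
 \Prob_\ell\big(\T_\ell(\varepsilon),\ |\sqrt{V_\ell}/\varsigma-1|>\varepsilon^{1/40}\big)\le C\varepsilon^{1/40}.
\end{equation}
Moreover, if $U$ is any of $\pm(\hh-\theta)/\varsigma$ and $\pm(\hh-\theta)/\sqrt{V_\ell}$, then
\begin{equation}\label{eq:normal}
 \Prob_\ell\big(\T_\ell(\varepsilon),\ U\le x\big)\le\Phi(x)+C\varepsilon^{1/40},\qquad x\in\mathbb R .
\end{equation}
\end{theorem}

Using both signs in \eqref{eq:normal} gives the coverage bound of the introduction. It also shows that the Kolmogorov distance between $U$ and the standard normal law is at most $\Prob_\ell(\T_\ell(\varepsilon)^c)+C\varepsilon^{1/40}$. Here and below, a ratio with denominator zero is set to zero.

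\begin{remark}
The numbers $\theta$ and $\varsigma$ may depend on everything that was fixed, including $N$. They are a location and a scale; the mean and variance of $\hh$ need not exist. The bound does not deteriorate with $n$, which enters only through the length of the window in (T1).
\end{remark}

The following consequence involves observable quantities only.

\begin{corollary}\label{cor:twin}
Consider two runs that share the generations before $\ell$ and are conditionally independent afterwards, and mark the second by a prime. For $\ell=0$ these are independent runs. For all $x>0$,
\[
 \Prob\big(\T_\ell(\varepsilon),\ \T'_\ell(\varepsilon),\ |\hh-\hh'|>x\sqrt{2V_\ell}\,\big)
 \le2(1-\Phi(x))+C\varepsilon^{1/40}.
\]
\end{corollary}

\subsection{Normalising constants}

The first step towards Theorem~\ref{thm:main} is of separate interest. It says that small shares alone make the likelihood estimates reproducible.

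\begin{theorem}\label{thm:Z}
Let $q>0$ satisfy $qL\le10^{-4}$ and $n+1\le qN$. For every model there are positive numbers $z_1,\dots,z_{n+1}$ such that
\[
 \Prob\Big(\max_{i,\,m\le n}p_{0,m}^i\le q,\ \max_{1\le m\le n+1}|Z_m^N/z_m-1|>8\sqrt{qL}\Big)\le\frac2N .
\]
\end{theorem}

\subsection{Coverage of the true value}

For a number $\tau$, usually $\tau=\bar\eta_nh$, define the error of the normal approximation and the median bias by
\[
 \mathsf d_\ell(\tau)=\sup_x\Big|\Prob\Big(\frac{\hh-\tau}{\sqrt{V_\ell}}\le x\Big)-\Phi(x)\Big|,\qquad
 \mathsf b_\ell(\tau)=\E\Big|\Prob(\hh\le\tau\mid\F_{\ell-1})-\frac12\Big| .
\]

\begin{corollary}\label{cor:target}
Let $\pi=\Prob(\T_\ell(\varepsilon)^c)$. For every model and every $\tau$,
\[
 \mathsf d_\ell(\tau)\le2\mathsf b_\ell(\tau)+3\pi+C\varepsilon^{1/40},\qquad
 \mathsf b_\ell(\tau)^2\le C\big(\mathsf d_\ell(\tau)+\pi+\varepsilon^{1/40}\big).
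\]
\end{corollary}

Thus, when $\pi$ and $\varepsilon$ are small, normality and correct Studentisation are automatic, and only the centring depends on the model. For $\ell>0$, the quantity $\mathsf b_\ell(\tau)$ also measures the forgetting that a lag requires: the history before the window must not predict the sign of the error. The importance of median bias for confidence intervals in general is emphasised in \cite{KBW}.

Since unnormalised particle estimates are unbiased, uniform integrability is enough to identify the centre.

\begin{corollary}\label{cor:ui}
Consider a sequence of problems in which the model, $h$, $n$ and $N$ may all vary, with $0<Z_{n+1}<\infty$ and $\bar\eta_n|h|<\infty$. Suppose that $\varepsilon\to0$ and $\Prob(\T_0(\varepsilon))\to1$. Put $\bar Z=Z_{n+1}^N/Z_{n+1}$. If the sequences $\bar Z$ and $\bar Z(\hh-\bar\eta_nh)/\varsigma$ are uniformly integrable, then $\mathsf d_0(\bar\eta_nh)\to0$.
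\end{corollary}

\section{Application to particular models}\label{sec:examples}

\subsection{Strongly mixing models}

We first check that the test does not reject a filter that works well. Consider the following standard condition.

\begin{itemize}
\item[\textbf{(S)}] All the state spaces coincide. There are $c\in(0,1]$ and a probability measure $\nu$ such that $c\nu\le\mathbf M_m(x,\cdot)\le\nu/c$ and $c\le g_m(x)\le1/c$ for all $m$ and $x$.
\end{itemize}

\begin{proposition}\label{prop:mixing}
Assume \textbf{(S)}, and let $h$ be bounded and not $\nu$-almost everywhere constant. At each time $n$, consider the estimate of the predictor, so that $g_n$ is replaced by $1$. Let the lags satisfy $\lambda_N/L\to\infty$ and $\lambda_N\le N/L^{14}$, and put $\ell=(n-\lambda_N)\vee0$. Then, as $N\to\infty$,
\[
 \sup_{n\ge1}\Prob\big(\T_\ell(1/L)^c\big)\to0
 \qquad\text{and}\qquad
 \sup_{n\ge1}\mathsf d_\ell(\bar\eta_nh)\to0 .
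\]
\end{proposition}

In such models the whole population has a common ancestor within an expected $O(NL)$ generations \cite{JMR}, and a window reaching that ancestor gives $V_\ell=0$. Up to logarithmic factors, the test therefore accepts the longest windows for which a genealogical estimator can work.

\subsection{Two limitations}

\begin{example}[the centre need not be the true value]\label{ex:unseen}
Let $n=0$, $\X_0=\{-1,1,2\}$ and $h(x)=x$. Give the state $2$ probability $N^{-2}$ and potential $N^2$. Let the other two states share the remaining probability equally and have potential $1$. Then $\bar\eta_0h\to1$. With probability at least $1-1/N$, however, the state $2$ is never drawn. The run then cannot be distinguished from a run on the model without this state, whose true value is $0$.
\end{example}

\begin{example}[intermediate shares must be monitored]
Let $n=1$, $\X_0=\X_1=\{-1,0,1,2\}$ and $h(x)=x$, and let $\mathbf M_0$ be the identity. Put $\chi(0)=1/N$ and $\chi(2)=N^{-3/4}$, and split the rest equally between $\pm1$. Let all potentials equal $1$, except that $g_0(0)=N^{3/2}$, $g_1(0)=0$ and $g_1(2)=N^{3/4}$.

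With probability tending to $1/\e$, the state $0$ is not drawn, and $\hh$ is close to $1$. Otherwise only about $\sqrt N$ particles at time $1$ avoid the state $0$. The state $2$ is then lost with high probability, and $\hh$ is close to $0$. In both cases $V_0$, the final shares and the ratios in (T3) are polynomially small in $N$ with high probability. Hence Theorem~\ref{thm:main} would be false if (T2) were imposed only at $k=n$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

Genealogical standard errors measure the variability between runs in every Feynman--Kac model, provided that the genealogy passes a test. Assumptions on the model are needed only to make passing likely and to locate the centre.

We have not optimised the exponent $1/40$ or the factor $L^5$, and the bounds are too crude to calibrate a tolerance at practical sample sizes. Finding the sharp dependence on the largest share and the largest residual is a natural next problem. Our proof uses the conditional independence of multinomial draws, and we make no claim for other resampling schemes.

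\appendix
\section{Proofs}\label{sec:proofs}

If the run stopped before generation $\ell$, there is nothing to prove. Otherwise, under $\Prob_\ell$, generation $\ell$ is an i.i.d.\ sample, and $\Prob_\ell$ is the law of a run started at time $\ell$. It therefore suffices to prove Theorem~\ref{thm:main} for $\ell=0$. We write $V=V_0$ and $p_m^i=p_{0,m}^i$. Replacing $\X_m$ by $\X_0\times\dots\times\X_m$, we may assume that the state of a particle determines the states of its ancestors. This changes none of the statistics.

Given positive numbers $z_0=1,z_1,z_2,\dots$, define
\[
 w_m=\frac{Z_m^N}{z_m},\qquad
 \Q_m(x,dy)=\frac{z_m}{z_{m+1}}\,g_m(x)\mathbf M_m(x,dy),\qquad
 \mu_m^i\varphi=w_m\sum_{j:\,E_{0,m}^j=i}\varphi(\xi_m^j).
\]
Note that $w_{m+1}$ is $\F_m$-measurable. For an $\F_m$-measurable set $\mathsf J$ of indices, the definition of the algorithm gives, on $\{\Omega_m>0\}$,
\begin{equation}\label{eq:child}
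 Nw_{m+1}\,\E\big[\varphi(\xi_{m+1}^j)\one\{I_{m+1}^j\in\mathsf J\}\mid\F_m\big]
 =w_m\sum_{k\in\mathsf J}\Q_m\varphi(\xi_m^k).
\end{equation}
Put $\delta=8\sqrt{qL}$. Let $\G_0$ be the sure event and
\[
 \mathcal S_m=\{\Omega_m>0,\ \max_ip_m^i\le q\},\qquad
 \G_{m+1}=\G_m\cap\mathcal S_m\cap\{|w_{m+1}-1|\le\delta\}\in\F_m .
\]

\subsection{Proof of Theorem~\ref{thm:Z}}

The following lemma uses only that the $w_k$ lie between $1/2$ and $2$. From this crude information it will give sharp control of the next one, so errors do not accumulate.

\begin{lemma}\label{lem:laplace}
Let $q$ be as in Theorem~\ref{thm:Z}. Fix $m\le n$, numbers $z_1,\dots,z_m>0$, and $\varphi:\X_m\to[0,\infty]$. Define
\[
 v_m=\varphi,\qquad v_k=\Q_k(1-\e^{-v_{k+1}})\quad(k<m),\qquad\Lambda(\varphi)=N\chi(1-\e^{-v_0}).
\]
With $x_i=\mu_m^i\varphi$ and $\beta\in(0,1]$,
\begin{align}
 \E\Big[\one_{\G_m}\prod_i\{1-\beta(1-\e^{-x_i/2})\}\Big]&\le\exp(-\beta\Lambda(\varphi)/2),\label{eq:low}\\
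 \E\Big[\one_{\G_m}\prod_i(2-\e^{-2x_i})\Big]&\le\exp(2\e^q\Lambda(\varphi)).\label{eq:up}
\end{align}
\end{lemma}

\begin{proof}
For $c\in\{1/2,2\}$, let $U_k^i=1-\exp(-c\mu_k^iv_k)$. Work on $\G_{k+1}$ and write $w=w_{k+1}$. By \eqref{eq:child},
\[
 \E[U_{k+1}^i\mid\F_k]=1-(1-a_i/N)^N,\qquad a_i=w^{-1}\mu_k^i\Q_k(1-\e^{-cwv_{k+1}})\in[0,N].
\]
If $c=1/2$, then $cw\le1$, and concavity gives $a_i\ge c\mu_k^iv_k$. Hence $\E[U_{k+1}^i\mid\F_k]\ge U_k^i$. If $c=2$, then $cw\ge1$ and $a_i\le c\mu_k^iv_k$. Since
\[
 \e^{-a}-(1-a/N)^N\le a^2\e^{-a}/N\le(1-\e^{-a})/N,\qquad 0\le a\le N,
\]
we obtain $\E[U_{k+1}^i\mid\F_k]\le(1+1/N)U_k^i$.

A non-negative random vector with at most one non-zero coordinate is negatively associated. Indeed, two non-decreasing functions of disjoint sets of coordinates, normalised to vanish at the origin, are non-negative and have product zero. Given $\F_k$, the vector $(\mu_{k+1}^iv_{k+1})_i$ is a sum of $N$ independent vectors of this type, so it is negatively associated too \cite{JP}. Consequently, for non-negative functions of its separate coordinates, all monotone in the same direction, the expectation of the product is at most the product of the expectations.

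It follows that
\[
 \one_{\G_k}\prod_i(1-\beta U_k^i)\quad(c=1/2),\qquad
 \one_{\G_k}\prod_i\{1+(1+1/N)^{m-k}U_k^i\}\quad(c=2)
\]
are supermartingales for $0\le k\le m$. The $U_0^i$ are i.i.d., with $N\E U_0^1\ge\Lambda(\varphi)/2$ in the first case and $N\E U_0^1\le2\Lambda(\varphi)$ in the second. Since $(1+1/N)^m\le\e^q$, both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Suppose that $z_0,\dots,z_m$ have been chosen. It suffices to choose $z_{m+1}$ so that
\begin{equation}\label{eq:induct}
 \Prob\big((\G_m\cap\mathcal S_m)\setminus\G_{m+1}\big)\le2N^{-2},
\end{equation}
and then to sum over $m\le n$. Put $r=\sqrt{qL}$, $\Lambda_*=L/r=r/q$ and $x=w_m\Omega_m$. For $\varphi=tg_m$ with $t>0$, we have $x_i=txp_m^i$.

Suppose that $\Lambda(tg_m)\le\Lambda_*$. The function $\log(2-\e^{-y})$ is increasing and at least $y-y^2$ for $y\ge0$. On $\mathcal S_m\cap\{tx>(1+\delta)\Lambda_*\}$, apply this with $y=2(1+\delta)\Lambda_*p_m^i\le4r$ to get
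\[
 \sum_i\log(2-\e^{-2x_i})\ge2(1+8r)(1-4r)\Lambda_*\ge2(1+3r)\Lambda_*\ge2\e^q\Lambda_*+2L .
\]
By \eqref{eq:up} and Markov's inequality,
\begin{equation}\label{eq:uptail}
 \Prob\big(\G_m\cap\mathcal S_m,\ tx>(1+\delta)\Lambda_*\big)\le N^{-2}.
\end{equation}

The map $t\mapsto\Lambda(tg_m)$ vanishes at zero and is continuous, by dominated convergence. If it never reaches $\Lambda_*$, letting $t\to\infty$ in \eqref{eq:uptail} gives $\Prob(\G_m\cap\mathcal S_m)\le N^{-2}$, and any $z_{m+1}$ will do. Otherwise choose $t$ with $\Lambda(tg_m)=\Lambda_*$ and set $z_{m+1}=z_m\Lambda_*/(Nt)$. Then $w_{m+1}=tx/\Lambda_*$. By \eqref{eq:low} with $\beta=1$,
\[
 \Prob(\G_m,\ w_{m+1}<1-4r)\le\e^{-2r\Lambda_*}=N^{-2}.
\]
Together with \eqref{eq:uptail}, this proves \eqref{eq:induct}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $A=\varepsilon^{-1/20}$ and $B=A^4$. We may assume that (T1) holds and, by enlarging $C$, that $A$ exceeds any required universal constant. Then
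\[
 q=A^{-20}L^{-5},\qquad\delta=8A^{-10}L^{-2},\qquad n+1\le qN,\qquad N\ge A^{20}.
\]
Take the $z_m$ from Theorem~\ref{thm:Z} and write $\G=\G_{n+1}$. For a function $f:\X_n\to\mathbb R$, define the family sums
\[
 X_m^i=w_n\sum_{j:\,E_{m,n}^j=i}f(\xi_n^j),\qquad X^i=X_0^i .
\]
The core of the proof is the next proposition. Its hypothesis concerns an event of small probability, while its conclusion holds on nearly all of $\G$.

\begin{proposition}\label{prop:core}
Suppose that the event
\[
 \mathcal E=\G\cap\Big\{\max_{m,i}|X_m^i|\le\frac1B,\ \sum_i(X^i)^2\le B^2,\ \Big|\sum_iX^i\Big|\le B\Big\}
\]
has probability at least $A^{-1/2}/2$. Then there are numbers $|b|\le CAB$ and $0\le\sigma\le CB$, and a real martingale started at zero, with increments bounded by $C$, final value $M$ and total predictable variation $\langle M\rangle$, such that the following hold on $\G$ outside an event of probability $C/A$:
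\begin{gather}
 \sum_i\{(X^i)^2\wedge1\}\le CAB^2,\qquad|M|\le CAB,\label{eq:core1}\\
 \sum_i\sin X^i=b+M+O(A),\qquad\sum_i\sin^2X^i=\sigma^2+O(AB),\label{eq:core2}\\
 \langle M\rangle=\sigma^2+O(AB).\label{eq:core3}
\end{gather}
\end{proposition}

\subsubsection{Clans and their martingales}

For $t\in[0,2]$, define backwards in $m$
\begin{gather*}
 \psi_n(x,t)=-\mathrm itf(x),\qquad
 \mathsf D_m=\Big\{x:\sup_{0\le t\le2}|\psi_m(x,t)|>\frac12\Big\},\\
 \psi_m(x,t)=\int_{\mathsf D_{m+1}^c}\big(1-\e^{-\psi_{m+1}(y,t)}\big)\,\Q_m(x,dy).
\end{gather*}
By induction, $\psi_m$ is jointly measurable, is continuous in $t$, vanishes at $t=0$ and has non-negative real part. It is the characteristic exponent of the contribution of one individual in a Poisson branching process from which the descendants entering the sets $\mathsf D_k$ are deleted.

Call a particle of generation $m$ \emph{marked} if its state lies in $\mathsf D_m$. Remove from the genealogical forest the edge joining each marked particle to its parent, and call the resulting components \emph{clans}. A \emph{marked clan} is one whose root is marked. The $i$th \emph{initial clan} is the clan rooted at $\xi_0^i$ if this particle is unmarked, and is empty otherwise. Distinct clans are disjoint.

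Give each clan $c$ a frequency $t_c\in[0,2]$. This is deterministic for an initial clan and is chosen at birth for a marked clan. Put
\[
 \Psi_m^c=w_m\sum_{j\in c}\psi_m(\xi_m^j,t_c),\qquad F_m^c=\e^{-\Psi_m^c},\qquad
 \tilde X^c=w_n\sum_{j\in c}f(\xi_n^j),
\]
where each sum runs over the members of $c$ in the indicated generation. Thus $F_n^c=\exp(\mathrm it_c\tilde X^c)$.

We pass from $F_m^c$ to $F_{m+1}^c$, on $\G_{m+1}$, by revealing one new particle and its parent at a time. Let $\zeta_j=\psi_{m+1}(\xi_{m+1}^j,t_c)$ if the $j$th new particle belongs to $c$, and let $\zeta_j=0$ otherwise. Given $\F_m$, these variables are i.i.d., have modulus at most $1/2$, and are non-zero with probability at most $q$. Define
\[
 u_j=1-\e^{-w_{m+1}\zeta_j},\qquad\alpha_m^c=\E[u_1\mid\F_m],\qquad
 F_{m,j}^c=(1-\alpha_m^c)^{N-j}\prod_{k\le j}(1-u_k).
\]
Here $|u_j|\le1$ and $|\alpha_m^c|\le q$. The sequence $(F_{m,j}^c)_{j=0}^N$ is a martingale in the closed unit disc, and $F_{m,N}^c=F_{m+1}^c$. We call the $\F_m$-measurable difference $F_{m,0}^c-F_m^c$ a \emph{correction}.

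This defines a process $F^c$ on a refined time scale. All these processes are frozen at the first $m$ for which $\G_{m+1}$ fails, and no clan is started afterwards. A marked clan born at time $m$ starts from $F_*^c=F_m^c$. An initial clan starts from the constant $F_*^i=\E F_0^i$, and jumps to $F_0^i$ at the $i$th of $N$ preliminary steps, which reveal generation zero. Let $M^c$ be the martingale part of $F^c$, and let $D^c$ be the sum of the moduli of its corrections. Sums of increments $\Delta M^c$ run over all refined steps.

Write $\E'$ for conditional expectation given the past of the current step. At the step revealing $\xi_{m+1}^j$,
\[
 \Delta M^c=J^c-\E'J^c,\qquad J^c=-F_{m,j-1}^c\,u_j/(1-\alpha_m^c).
\]
At most one of the $J^c$ is non-zero, $|J^c|\le2$, and $|\E'J^c|^2\le q\,\E'|J^c|^2$. In particular, $\E'|J^c|^2\le2\E'|\Delta M^c|^2$. Hence, for predictable coefficients $\beta^c$,
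\begin{equation}\label{eq:orth}
 \E'\Big|\sum_c\beta^c\Delta M^c\Big|^2\le2\sum_c|\beta^c|^2\,\E'|\Delta M^c|^2 .
\end{equation}
This also holds at the preliminary steps, where only one clan moves.

\begin{lemma}\label{lem:clan}
Let $\kappa=1-\Re F_*^c$. Then, conditionally on the history up to birth if $c$ is marked,
\[
 \E D^c\le C\delta L\kappa,\qquad\E\sum|\Delta M^c|^2\le C\kappa .
\]
\end{lemma}

\begin{proof}
We drop the superscript $c$. We use repeatedly that $|1-z|^2\le2(1-\Re z)$ on the unit disc. We also use that $\E(1-\Re F)\le\kappa+\E D$ at every refined time.

\emph{Size of one correction.} Fix $m$ and work on $\G_{m+1}$. Write $w=w_{m+1}$, $\alpha=\alpha_m$, $v=N\E[|u_1|^2\mid\F_m]$ and $\rho=|F_{m,0}|$. Then $N|\alpha|^2\le qv$ and $v\le2N\Re\alpha$. Therefore $|1-\alpha|^2\le1-v/(2N)$, so that $\rho\le\e^{-v/4}$. By \eqref{eq:child} and the definition of $\psi_m$,
\[
 \Psi_m=Nw\,\E[1-\e^{-\zeta_1}\mid\F_m].
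\]
The function $w(1-\e^{-\zeta})-(1-\e^{-w\zeta})$ vanishes at zero, and its derivative has modulus at most $w\delta|\zeta|$ when $\Re\zeta\ge0$. Also $|\zeta_1|\le C|u_1|$, because $|w\zeta_1|\le1$. Hence
\begin{equation}\label{eq:mismatch}
 |\Psi_m-N\alpha|\le C\delta v\le2C\delta N|\alpha| .
\end{equation}
Since $N|\log(1-\alpha)+\alpha|\le N|\alpha|^2\le\delta v$, it follows that $|\Psi_m+N\log(1-\alpha)|\le C\delta v$. Thus
\[
 |F_{m,0}-F_m|\le C\delta v\rho\,\e^{C\delta v}\le C\delta v\rho^{1-4C\delta}.
\]
Put $r_0=N^{-2}$. If $\rho\ge r_0$, then $\rho^{-4C\delta}\le2$, since $\delta L$ is small. If $\rho<r_0$, then $v\le4\log(1/\rho)$ bounds the right-hand side by $C\delta\sqrt\rho\le C\delta/N$. Therefore
\begin{equation}\label{eq:corr}
 |F_{m,0}-F_m|\le C\delta\,v\rho\,\one\{\rho\ge r_0\}+\frac{C\delta}N(1-\Re F_{m,0}).
\end{equation}

\emph{Summing the corrections.} Consider the $C^2$ function
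\[
 H(z)=(|z|+r_0)\log(1+|z|/r_0)-|z|
\]
on the complex plane. Its Hessian has eigenvalues $1/(|z|+r_0)$ and $|z|^{-1}\log(1+|z|/r_0)$, both at least $1/(|z|+r_0)$. A martingale step from $z=F_{m,j-1}$ stays in the disc of radius $2|z|$ and has conditional variance at least $|z|^2v/(2N)$. By Taylor's formula, it increases $H$ in conditional expectation by at least
\[
 \frac v{8N}\,\frac{|z|^2}{|z|+r_0}.
\]
This is a convex function of $z$. Summing over $j$ and using Jensen's inequality gives
\begin{equation}\label{eq:gain}
 \E[H(F_{m+1})-H(F_{m,0})\mid\F_m]\ge\frac v8\,\frac{\rho^2}{\rho+r_0}\ge\frac{v\rho}{16}\one\{\rho\ge r_0\}.
\end{equation}
Subtract the tangent plane at $1$ by setting
\[
 \tilde H(z)=H(z)-H(1)+(1-\Re z)\log(1+N^2).
\]
On the unit disc, $0\le\tilde H(z)\le3L(1-\Re z)$ and $\tilde H$ is $6L$-Lipschitz. Inequality \eqref{eq:gain} holds for $\tilde H$ as well, and the preliminary steps do not decrease its expectation. Telescoping $\E\tilde H(F)$ therefore yields
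\[
 \E\sum_m\one_{\G_{m+1}}v\rho\,\one\{\rho\ge r_0\}\le16\{3L(\kappa+\E D)+6L\,\E D\}.
\]
With \eqref{eq:corr} and $n\le N$, this gives $\E D\le C\delta L(\kappa+\E D)$. Since $D\le2n$ and $\delta L$ is small, the first claim follows.

Finally, telescoping $\E|1-F|^2$ gives $\E\sum|\Delta M|^2\le2(\kappa+\E D)+4\E D\le C\kappa$.
\end{proof}

\subsubsection{Counting marked particles}

Let $R$ be the total number of marked particles. Let $R'\le R$ be the number of families $(0,i)$ containing a time-$n$ particle that is marked or has a marked ancestor. For all other $i$, we have $\tilde X^i=X^i$.

\begin{lemma}\label{lem:marked}
Under the hypothesis of Proposition~\ref{prop:core},
\[
 \Prob(\mathcal E,\ R<A)\ge A^{-1/2}/4,\qquad\Prob(\G,\ R'>CA)\le1/A .
\]
\end{lemma}

\begin{proof}
For a marked clan $c$, the sum $\tilde X^c$ equals the family sum of its root minus the family sums of the marked particles whose parents lie in $c$. Each marked particle occurs in at most two of these identities. Hence, on $\mathcal E$,
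\begin{equation}\label{eq:count}
 \sum_{c\text{ marked}}|\tilde X^c|\le2R/B .
\end{equation}

If the root of $c$ has state $x\in\mathsf D_m$, let $t_c$ be the smallest $t$ with $|\psi_m(x,t)|=1/2$. The inequality $|1-\e^{-z}|\ge(3-\e)|z|$ for $|z|\le1$ gives $|1-F_*^c|\ge1/8$. Put $\beta^c=1/(1-F_*^c)$. On $\G$,
\[
 \Re\{\beta^c(F_n^c-F_*^c)\}=1-\Re\{\beta^c(1-F_n^c)\}\ge1-16|\tilde X^c| .
\]
By \eqref{eq:count}, the sum of the left-hand side over all marked clans is at least $R/2$ on $\mathcal E$.

Number the marked clans by generation and then by the index of the root. For $k\ge1$, sum $\beta^c$ times the total increment of $F^c$ over the first $\lfloor2k\rfloor$ of them. Clans that are never started contribute zero. By \eqref{eq:orth} and Lemma~\ref{lem:clan}, the martingale part of this sum has second moment at most $Ck$, and the rest has expected modulus at most $C\delta Lk$. On $\mathcal E\cap\{k\le R<2k\}$, the sum has modulus at least $k/2$. Thus
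\[
 \Prob(\mathcal E,\ k\le R<2k)\le C/k+C\delta L .
\]
Since $R\le N^2$, summing over $k=A,2A,4A,\dots$ gives $\Prob(\mathcal E,R\ge A)\le C/A+C\delta L^2\le C/A$. This proves the first claim.

For the second, apply Lemma~\ref{lem:laplace} with $m=n$. Let $\varphi$ be infinite on the states whose line of ancestors, the state itself included, meets some $\mathsf D_k$, and zero elsewhere. With $\beta=1/2$ we obtain
\[
 \E[\one_\G2^{-R'}]\le\e^{-\Lambda(\varphi)/4},\qquad\E[\one_\G2^{R'}]\le\e^{3\Lambda(\varphi)}.
\]
By the first claim, the first expectation is at least $2^{-A}A^{-1/2}/4$. Hence $\Lambda(\varphi)\le CA$, and Markov's inequality applied to the second expectation completes the proof.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:core}}

From now on only initial clans are used. For $t\in[0,2]$, give them all the frequency $t$ and consider the process $S(t)=\sum_i(1-F^i)$. Its starting value $S_*(t)$ is deterministic. Put $K_t=\Re S_*(t)$.

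\emph{Step 1: the starting values.} Lemma~\ref{lem:clan}, \eqref{eq:orth} and Doob's inequality give
\[
 \E\sup|S(t)-S_*(t)|\le C\sqrt{K_t}+C\delta LK_t,
\]
where the supremum is over refined time. On $\mathcal E\cap\{R<A\}$, the final values satisfy
\[
 \Re S(t)=\sum_i(1-\cos t\tilde X^i)\le2B^2+2A,\qquad
 |\Im S(1)|=\Big|\sum_i\sin\tilde X^i\Big|\le2B+2A .
\]
The second bound uses $\sum_i|X^i|^3\le B$. By Lemma~\ref{lem:marked}, this event has probability greater than $1/A$. By Markov's inequality, it therefore contains an outcome with $\sup|S(t)-S_*(t)|\le CA(\sqrt{K_t}+\delta LK_t)$. Since $A\delta L$ is small, it follows that $K_t\le CB^2$ for every $t$, and then that $|\Im S_*(1)|\le CAB$. We set
\[
 b=-\Im S_*(1),\qquad\sigma^2=K_2/2 .
\]
For each frequency we now have
\begin{equation}\label{eq:moments}
 \E\sup|S(t)-S_*(t)|\le CB,\qquad\E\sum_iD^i\le C,\qquad\E\sum_i\sum|\Delta M^i|^2\le CB^2 .
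\end{equation}
In the remaining steps, we call a bound \emph{typical} if it holds on $\G$ outside an event of probability $C/A$.

\emph{Step 2: proof of \eqref{eq:core1} and \eqref{eq:core2}.} By \eqref{eq:moments}, $\E[\one_\G\sum_i(1-\cos t\tilde X^i)]\le CB^2$ for every $t$. Integrate over $t$, using $x^2\wedge1\le C\int_0^1(1-\cos tx)\,dt$. This shows that typically $\sum_i\{(\tilde X^i)^2\wedge1\}\le CAB^2$. On $\G$, the final value of $\Re S(2)/2$ is $\sum_i\sin^2\tilde X^i$, so typically
\begin{equation}\label{eq:sin2}
 \sum_i\sin^2\tilde X^i=\sigma^2+O(AB).
\end{equation}
Now fix $t=1$ and take $\sum_i\Im M^i$ as the martingale in the proposition. Its increments are bounded, since at most one $J^i$ is non-zero at each step. By \eqref{eq:orth} and \eqref{eq:moments}, $\E M^2\le CB^2$, so typically $|M|\le CAB$. On $\G$,
\[
 \Big|\sum_i\sin\tilde X^i-b-M\Big|\le\sum_iD^i,
\]
and the right-hand side is typically $O(A)$. By Lemma~\ref{lem:marked}, replacing $\tilde X^i$ by $X^i$ typically changes only $O(A)$ of the bounded terms in each sum. This proves \eqref{eq:core1} and \eqref{eq:core2}.

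\emph{Step 3: the variations of the individual clans.} Let $y^i=\Im F^i$, which starts at $b/N$, and let $d^i=\Im\Delta M^i$. Expanding the squares along the refined steps gives, on $\G$,
\[
 \sum_i\sin^2\tilde X^i=\frac{b^2}N+2\sum_{\rm steps}\sum_iy^id^i+\sum_{\rm steps}\sum_i(d^i)^2+O\Big(\sum_iD^i\Big),
\]
where $y^i$ is evaluated just before the step. The first term is $O(1)$. The second has second moment at most $CB^2$, by \eqref{eq:orth} and \eqref{eq:moments}. At every step $\sum_i(d^i)^2\le C$. Hence the third term differs from its compensator $\sum_i\langle\Im M^i\rangle$ by a martingale with second moment at most $CB^2$. With \eqref{eq:sin2}, we conclude that typically
\begin{equation}\label{eq:diag}
 \sum_i\langle\Im M^i\rangle=\sigma^2+O(AB).
\end{equation}

\emph{Step 4: the covariations.} The preliminary steps create no covariation between clans, and we omit them from the sums in this step. Let $\Gamma=\sum_{\rm steps}\sum_i\E'|J^i|^2$, so that $\E\Gamma\le CB^2$. Since at most one $J^i$ is non-zero,
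\begin{equation}\label{eq:cov}
 \Big|\langle M\rangle-\sum_i\langle\Im M^i\rangle\Big|\le q\Gamma+\sum_{\rm steps}\Big|\sum_i\E'J^i\Big|^2 .
\end{equation}

Call clan $i$ \emph{large} if $N|\alpha_m^i|>1$ for some $m<n$ at which $\G_{m+1}$ holds, and let $R''$ be the number of large clans. We claim that $\E R''\le CB^2$. At the first such $m$, \eqref{eq:mismatch} gives $|\Psi_m^i|>3/4$. Since $|\Psi_0^i|\le1/2$, we have $m\ge1$ and $N|\alpha_{m-1}^i|\le1$. In the passage from generation $m-1$ to generation $m$, the value $F_{m-1,j}^i$ is the exponential of minus
\[
 -(N-j)\log(1-\alpha_{m-1}^i)+w_m\sum_{k\le j}\zeta_k .
\]
This exponent starts with modulus at most $3/2$, moves by at most $3/4$ at each step, and ends at $\Psi_m^i$. It therefore visits the annulus $\{3/4\le|z|\le3/2\}$, on which $|1-\e^{-z}|\ge1/C$. So a large clan satisfies
\[
 1/C\le\sup|1-F^i|\le|1-F_*^i|+\sup|M^i|+D^i .
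\]
Now $|1-F_*^i|^2\le2K_1/N$. By Lemma~\ref{lem:clan} and the inequalities of Doob and Markov, clan $i$ is large with probability at most $CK_1/N$. This proves the claim.

At any step, the Cauchy--Schwarz inequality gives
\[
 \Big|\sum_{i\text{ large}}\E'J^i\Big|^2\le qR''\sum_i\E'|J^i|^2 .
\]
For any other clan, put $a=N\alpha_m^i$, so that $|a|\le1$. The binomial expansion gives $|1-F_{m,0}^i-a|\le(\e-2)|a|^2$, and hence $|a|\le4|1-F_{m,0}^i|$. At the step revealing $\xi_{m+1}^j$, therefore,
\[
 -N\E'J^i=\frac{aF_{m,j-1}^i}{1-a/N}=1-F_{m,0}^i+O\big(|1-F_{m,0}^i|^2+|1-F_{m,j-1}^i|^2\big).
\]
Summing over these clans and using $\sum_i|1-F^i|^2\le2\Re S(1)$, we get
\[
 N\Big|\sum_{i\text{ not large}}\E'J^i\Big|\le C\sup|S(1)|+2R''.
\]
Typically $\Gamma$, $R''$ and $\sup|S(1)|$ are all at most $CAB^2=CA^9$. There are at most $nN$ steps. The right-hand side of \eqref{eq:cov} is thus typically at most $C(q+n/N)A^{18}\le C$. With \eqref{eq:diag}, this proves \eqref{eq:core3}. \qed

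\subsubsection{Choice of the centre and the scale}

Let $\T_*=\T_0(\varepsilon)\cap\G$. By Theorem~\ref{thm:Z}, $\Prob(\T_0(\varepsilon)\setminus\T_*)\le2/N$. Since $A^{-1/2}=\varepsilon^{1/40}$, the theorem holds for any $\theta$ and $\varsigma$ if $\Prob(\T_*)<A^{-1/2}$. Assume the contrary.

Let $\theta_0$ be a median of $\hh$ given $\T_*$, and put $\Delta=\sqrt V+|\hh-\theta_0|$. Choose $s>0$ so that $Bs/2$ is a median of $\Delta$ given $\T_*$. Take
\[
 f=\frac{z_n\,g_n\,(h-\theta_0)}{Nz_{n+1}\,s}.
\]
With $w=w_{n+1}$, the family sums are then
\[
 X_m^i=\frac ws\big\{Y_m^i+p_{m,n}^i(\hh-\theta_0)\big\}.
\]
Write $\Delta'=w\Delta/s$, $\bar X=\sum_iX^i=w(\hh-\theta_0)/s$ and $\|X\|^2=\sum_i(X^i)^2$. Every family is contained in a time-zero family, so $p_{m,n}^i\le q\le\varepsilon$ on $\T_*$. On this event we thus have
\begin{equation}\label{eq:obs}
 \max_{m,i}|X_m^i|\le\varepsilon\Delta',\qquad
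 \Big|\|X\|-\frac{w\sqrt V}s\Big|\le\sqrt q\,|\bar X|,\qquad
 \|X\|\vee|\bar X|\le\Delta'\le\|X\|+2|\bar X| .
\end{equation}
Since $\varepsilon B\le1/B$, it follows that $\T_*\cap\{\Delta\le Bs/2\}\subset\mathcal E$. Hence Proposition~\ref{prop:core} applies. Let $\T_{**}$ be the part of $\T_*$ on which its conclusions hold, so that $\Prob(\T_*\setminus\T_{**})\le C/A$.

We first show that $\Delta'$ cannot be very large on $\T_{**}$. Choose $K=CA^9$ so that it bounds both $\sum_i\{(X^i)^2\wedge1\}$ and $|\sum_i\sin X^i|$ on this event. At most $K$ of the $|X^i|$ exceed $1$, and each is at most $\varepsilon\Delta'$. Hence
\[
 \|X\|\le\sqrt K+K\varepsilon\Delta',\qquad|\bar X|\le2K+2K\varepsilon\Delta' .
\]
By \eqref{eq:obs}, $\Delta'\le5K+5K\varepsilon\Delta'$, and so $\Delta'\le10K$. Consequently $\max_i|X^i|\le CA^{-11}$ and $\sum_i|X^i|^3\le CA^{-2}$. We may therefore replace $\sin X^i$ by $X^i$ in \eqref{eq:core2}. In particular, $|\bar X|\le CAB$ and $\|X\|\le CB$. Using \eqref{eq:obs} and $|w-1|\le\delta$, we obtain on $\T_{**}$
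\begin{equation}\label{eq:repr}
 \frac{\hh-\theta_0}s=b+M+O(A),\qquad\frac V{s^2}=\sigma^2+O(A^5),\qquad\langle M\rangle=\sigma^2+O(A^5).
\end{equation}

Next we show that $\sigma$ is large. Choose $\bar\sigma^2=\sigma^2+CA^5$ so that it bounds $V/s^2$ and $\langle M\rangle$ on $\T_{**}$. Stopping the martingale before its predictable variation exceeds $\bar\sigma^2$ gives
\[
 \Prob\big(|M|>\sqrt A\,\bar\sigma,\ \langle M\rangle\le\bar\sigma^2\big)\le1/A .
\]
Each of the events $\{\hh\ge\theta_0\}$, $\{\hh\le\theta_0\}$ and $\{\Delta\ge Bs/2\}$ meets $\T_*$ in a set of probability at least $A^{-1/2}/2$. Each therefore contains an outcome of $\T_{**}$ with $|M|\le\sqrt A\,\bar\sigma$. By \eqref{eq:repr}, the first two give $|b|\le C\sqrt A\,\bar\sigma$, and the third then gives $B\le C\sqrt A\,\bar\sigma$. Thus $\bar\sigma^2\ge A^7/C$, and the same holds for $\sigma^2$ with a larger $C$.

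Set $\theta=\theta_0+sb$ and $\varsigma=s\sigma$. On $\T_{**}$, \eqref{eq:repr} becomes
\begin{equation}\label{eq:final}
 \Big|\frac{\hh-\theta}\varsigma-\frac M\sigma\Big|+\Big|\frac V{\varsigma^2}-1\Big|+\Big|\frac{\langle M\rangle}{\sigma^2}-1\Big|\le\gamma,
 \qquad\text{where }\gamma=CA^{-2}.
\end{equation}
This proves \eqref{eq:scale}.

It remains to apply Lindeberg's argument to the martingale divided by $\sigma$, whose increments are $O(A^{-3})$. Stop it just before its predictable variation exceeds $1+\gamma$. Put $\eta=A^{-3/4}$ and
\[
 \phi(y,r)=\Phi\bigg(\frac{x+A^{-1/2}-y}{\sqrt{1+\gamma+\eta^2-r}}\bigg),\qquad0\le r\le1+\gamma .
\]
Then $\partial_r\phi+\frac12\partial_y^2\phi=0$, $|\partial_y^3\phi|\le C\eta^{-3}$ and $|\partial_r^2\phi|\le C\eta^{-4}$. Evaluate $\phi$ along the stopped martingale and its predictable variation. By Taylor's formula, a step with conditional variance $v$ changes the conditional expectation by at most $Cv(A^{-3}\eta^{-3}+A^{-6}\eta^{-4})$. The expected final value is therefore at most
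\[
 \phi(0,0)+CA^{-3/4}\le\Phi(x)+CA^{-1/2}.
\]
On $\T_{**}\cap\{M/\sigma\le x\}$ no stopping occurs, and the final value is at least $\Phi(A^{1/4}/2)\ge1-1/A$. Hence
\[
 \Prob(\T_{**},\ M/\sigma\le x)\le\Phi(x)+CA^{-1/2}.
\]
The same holds for $-M$. Now \eqref{eq:normal} follows from \eqref{eq:final}, because $\Phi$ is Lipschitz and $\sup_x|\Phi(ax)-\Phi(x)|\le C|a-1|$ for $a\in[1/2,2]$. \qed

\subsection{Proofs of the corollaries}

Put $\gamma=\varepsilon^{1/40}$. We may assume that $\gamma\le1/2$. In the first two proofs we argue for each realisation of the history before $\ell$. The resulting inequalities do not involve $\theta$ or $\varsigma$, and we then integrate them.

\begin{proof}[Proof of Corollary~\ref{cor:twin}]
Let $\mu$ be the sub-probability law of $(\hh-\theta)/\varsigma$ on $\T_\ell(\varepsilon)$ under $\Prob_\ell$, and let $G$ be standard normal. Two applications of \eqref{eq:normal} give
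\begin{align*}
 (\mu\otimes\mu)\{(y,y'):y-y'\ge a\}&\le\int\Prob(G\ge a+y')\,\mu(dy')+C\gamma\\
 &=\E\,\mu((-\infty,G-a])+C\gamma\le\Phi(-a/\sqrt2)+2C\gamma .
\end{align*}
Take $a=\sqrt2(1-\gamma)x$, and use symmetry and \eqref{eq:scale}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:target}]
Let $U=(\hh-\tau)/\sqrt{V_\ell}$ and $d=(\tau-\theta)/\varsigma$. Let $\pi'=\Prob_\ell(\T_\ell(\varepsilon)^c)$ and $b'=|\Prob_\ell(\hh\le\tau)-1/2|$. Theorem~\ref{thm:main} gives
\begin{gather*}
 \big|b'-|\Phi(d)-1/2|\big|\le\pi'+C\gamma,\\
 \Phi(d+x-\gamma|x|)-\pi'-C\gamma\le\Prob_\ell(U\le x)\le\Phi(d+x+\gamma|x|)+\pi'+C\gamma .
\end{gather*}
Since $\sup_y|\Phi(y+d)-\Phi(y)|\le2|\Phi(d)-1/2|$, we get $|\Prob_\ell(U\le x)-\Phi(x)|\le2b'+3\pi'+C\gamma$. Integration proves the first inequality.

For the second, let $k(d)=\Phi(d+1)-\Phi(d-1)$. This function is even and strictly decreasing in $|d|$, and $k''(0)<0$. Hence $(\Phi(d)-1/2)^2\le C\{k(0)-k(d)\}$. The bounds above at $x=\pm1$ then yield
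\[
 b'^2\le C\{k(0)-\Prob_\ell(-1<U\le1)\}+C'(\pi'+\gamma)
\]
with universal $C$ and $C'$. The expression in braces has expectation at most $2\mathsf d_\ell(\tau)$. Integrate and apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ui}]
By unbiasedness of the unnormalised particle measures \cite{DM}, $\E\bar Z=1$ and $\E[\bar Z(\hh-\bar\eta_nh)]=0$. Condition (T1) forces $N\to\infty$. By Theorem~\ref{thm:Z}, $\bar Z$ is a deterministic multiple of a variable tending to $1$ in probability. Uniform integrability then gives $\bar Z\to1$ in probability.

By Theorem~\ref{thm:main}, $(\hh-\theta)/\varsigma$ is asymptotically standard normal. Since $\bar Z(\hh-\bar\eta_nh)/\varsigma$ is tight, the numbers $(\theta-\bar\eta_nh)/\varsigma$ are bounded. If they converge to $d$ along a subsequence, then $\bar Z(\hh-\bar\eta_nh)/\varsigma$ converges in law to a normal variable with mean $d$. Uniform integrability forces $d=0$. The conclusion follows from \eqref{eq:scale}.
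\end{proof}

\subsection{Proof of Proposition~\ref{prop:mixing}}

Here constants may depend on $c$, $\nu$ and $h$. Under \textbf{(S)}, the predictor forgets its initial law at a geometric rate $\varrho<1$, uniformly in that law \cite[Section~4.3]{DM}. Restarting the model at time $\ell>0$ from the conditional law of $\xi_\ell^1$ therefore changes the true value by $O(\varrho^{\lambda_N})=o(N^{-1/2})$. We show below that $V\ge1/(CN)$ with probability tending to one, so this change is negligible. It thus suffices to treat $\ell=0$, along arbitrary sequences of initial laws, of models satisfying \textbf{(S)}, and of horizons $1\le n\le N/L^{14}$. We have $q=L^{-6}$, so (T1) holds for large $N$.

In this proof take $z_m=Z_m$, and put $\Q_{m,n}=\Q_m\cdots\Q_{n-1}$ and $\tau=\bar\eta_nh$. The standard consequences of \textbf{(S)} (see \cite[Section~4.3]{DM} or \cite{OD}) are
\[
 1/C\le\Q_{m,n}1\le C,\qquad|\Q_{m,n}(h-\tau)|\le C\varrho^{n-m}.
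\]
Let $\varphi$ be bounded. By \eqref{eq:child}, the sum of $w_m\Q_{m,n}\varphi(\xi_m^j)$ over the time-$m$ members of a family, or of the whole population, is a martingale in $m$. Reveal the particles one at a time. The increments in generation $m$ are then at most $2w_m\|\Q_{m,n}\varphi\|_\infty$. Their conditional variances add up to at most
\begin{equation}\label{eq:qv}
 Nw_m^2\,p\,\|\Q_{m,n}\varphi\|_\infty^2,
\end{equation}
where $p$ is the share of the family at time $m-1$.

\emph{Shares.} Let $P_m^i=\mu_m^i\Q_{m,n}1/N$ and $P_m=\sum_iP_m^i$. The variables $P_m$, $w_m$ and $w_{m+1}$ are within constant factors of one another, and $\E P_m=1$. By \eqref{eq:qv}, $\E P_n^2\le(1+C/N)^{n+1}\to1$. Hence $\max_m|P_m-1|\to0$ in probability, by Doob's inequality, and $\E w_m^2\le C$. Applying \eqref{eq:qv} and Doob's inequality to each time-zero family gives
\[
 \sum_i\E\max_m(P_m^i)^2\le C(n+1)/N .
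\]
Since $p_m^i\le CP_m^i/P_m$, condition (T2) fails with probability at most $C(n+1)/(Nq^2)+o(1)=o(1)$.

\emph{Residuals.} Take $\varphi=h-\tau$. For the whole population, \eqref{eq:qv} and the independence of generation zero give
\begin{equation}\label{eq:l2}
 \E[w_n^2(\hh-\tau)^2]\le C/N .
\end{equation}
Stop the martingale of each family $(m,i)$ when a share exceeds $q$ or some $w_k$ exceeds a large constant. This happens with probability $o(1)$. The stopped martingale has bounded initial value and increments, and predictable variation at most $CNq$. By Freedman's inequality \cite{Freedman}, its total increment exceeds $x$ in modulus with probability at most $2\exp\{-x^2/(C(Nq+x))\}$. A union bound over at most $N^2$ families shows that, with probability tending to one,
\[
 Nw_n\,|Y_m^i+p_{m,n}^i(\hh-\tau)|\le C\sqrt{NqL}\qquad\text{for all }m,i .
\]
Since $w_n=P_n\to1$ in probability, \eqref{eq:l2} gives $\max_{m,i}|Y_m^i|=O_{\Prob}(L^{-5/2}N^{-1/2})$.

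\emph{A lower bound on $V$.} Condition on $\F_{n-1}$ and on the parent indices of generation $n$, and suppose that (T2) holds. The coordinates of $\mathbf h=(h(\xi_n^j))_j$ are then independent and bounded, with variances at least $c\operatorname{Var}_\nu(h)>0$. We have $\sqrt V=\|T\mathbf h\|$, where $T_{ij}=(\one\{E_{0,n}^j=i\}-p_n^i)/N$. This matrix has squared Frobenius norm at least $(1-q)/N$ and squared operator norm at most $q/N$. The conditional mean of $V$ is therefore at least $1/(CN)$.

A convex function of independent bounded variables has variance at most a constant times its squared Lipschitz constant \cite[Theorem~3.17]{BLM}. Hence the conditional variance of $\sqrt V$ is at most $Cq/N$. By Chebyshev's inequality, $V\ge1/(CN)$ with probability tending to one.

It follows that (T3) holds with $\varepsilon=1/L$ with probability tending to one. By \eqref{eq:scale}, $\varsigma^2\ge1/(CN)$ for large $N$. Finally $\bar Z=w_n$, because $g_n\equiv1$. By \eqref{eq:l2}, both sequences in Corollary~\ref{cor:ui} have bounded second moments, and that corollary completes the proof. \qed

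\end{document}
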